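\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\la{\langle}
\def\ra{\rangle}
\def\RM{\mathbb{R}}
\def\HM{\mathbb{H}}
\def\T{\mathrm{T}}
\def\vol{\mathrm{vol}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}

\title{Generalized Killing spinors and conformal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every frame on a closed oriented Riemannian $3$-manifold is homotopic to a smooth divergence-free frame whose vectors are orthogonal and of equal length. This answers a question of Lin. The common length can be taken arbitrarily close to $1$, so the metrics carrying a generalized Killing spinor in a prescribed homotopy class are uniformly dense in every conformal class. We also prove that Bryant's problem of finding divergence-free orthonormal frames has solutions of class $C^\alpha$, for every metric, every homotopy class and every $\alpha<\frac13$.
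\end{abstract}

\maketitle

\section{Introduction}

This article deals with the existence of {\it generalized Killing spinors} \cite{bgm} on a closed oriented Riemannian $3$-manifold $(M,g)$. These are the non-zero solutions of
\begin{equation}\label{gks}
\nabla_v\Psi=A(v)\cdot\Psi\qquad\forall v\in\T M,
\end{equation}
where $A$ is an unspecified field of symmetric endomorphisms. Every oriented hypersurface of a hyperk\"ahler $4$-manifold carries one, and all real analytic solutions occur in this way \cite{amm}, \cite{br}. Moroianu and Semmelmann \cite{ms} translated \eqref{gks} into the condition that three orthonormal vector fields be divergence-free, and identified the solutions on the round sphere with Lagrangian graphs in $S^3\times S^3$ (see \cite{ue} for a recent extension). We will use the first of these results to construct solutions on arbitrary $3$-manifolds.

Bryant asked which $(M,g)$ admit a divergence-free orthonormal frame (\cite{br}, Remark 3; cf.\ also \cite{fls}, \cite{lin}). If orthonormality is dropped, a theorem of Gromov \cite{gr} provides divergence-free frames in all homotopy classes. Ammann, Moroianu and Moroianu \cite{amm} obtained solutions after a conformal change of certain metrics, away from the zeros of an eigenspinor. The result closest to ours is due to Lin \cite{lin}. Using eigenspinors of generic conformal metrics, he proved that every $(M,g)$ has a divergence-free {\it conformal} frame, that is, one whose vectors are orthogonal and have the same length at each point. His frames realize all spin structures. However, each spin structure contains infinitely many homotopy classes of frames, and Lin asks in the final remark of \cite{lin} which of them occur.

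Our main result, Theorem \ref{main}, says that all of them do, for every metric. Moreover, the common length of the three vectors can be made as close to $1$ as we wish. Hence Bryant's problem has smooth solutions, in any given homotopy class, for a uniformly dense set of metrics in each conformal class. For real analytic $g$ we obtain conformal and almost isometric embeddings into hyperk\"ahler $4$-manifolds.

These frames are perturbations of rough solutions to Bryant's problem itself. We prove in Theorem \ref{holder} that for every metric and every $\alpha<\frac13$, each homotopy class contains a divergence-free orthonormal frame of class $C^\alpha$. There is thus no obstruction at this regularity. We do not decide whether every metric admits such a frame of class $C^1$.

The advantage of the formulation in \cite{ms} is that the differential equation is linear, while the constraint is algebraic and quadratic. This makes it accessible to the method of Nash and Kuiper \cite{na}, \cite{ku}, whose corrugations we replace by deformations resembling Lagrangian graphs of generating functions. We borrow three further tools from the theory of isometric immersions: the commutator estimate of Conti, De Lellis and Sz\'ekelyhidi \cite{cds}, the iteration on amplitudes of K\"all\'en \cite{ka}, and the repeated integration by parts of Cao, Hirsch and Inauen \cite{chi}, who reached the exponent $\frac13$ on planar domains by absorbing errors into a last corrugation. On a closed manifold there is no global coordinate along which to perform this last corrugation, and we use a foliation instead. Finally, we show that the oscillations of the resulting frame make the linearized conformal problem surjective, so that the implicit function theorem brings us back to the smooth category.

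\section{Divergence-free frames and generating functions}

Throughout the paper $(M,g)$ is a closed connected oriented smooth Riemannian $3$-manifold. A {\it triple} $X=(X_1,X_2,X_3)$ of vector fields is viewed as a section of $\mathrm{Hom}(\RM^3,\T M)$. It is a {\it frame} if it is everywhere invertible, and homotopies are taken through continuous frames. A continuous triple is {\it divergence-free} if $\int_M\la X_a,\nabla f\ra=0$ for every $a$ and every smooth function $f$.

The spinor bundle of any spin structure is a quaternionic line bundle, and a unit spinor $\Psi$ defines an oriented orthonormal frame by
$$X_1\cdot\Psi=\Psi i,\qquad X_2\cdot\Psi=\Psi j,\qquad X_3\cdot\Psi=\Psi k.$$
Conversely, such a frame determines the spin structure and $\pm\Psi$. We will need the following two results.

\begin{epr}[\cite{ms}, Lemma 2.1]\label{dict}
A smooth unit spinor satisfies \eqref{gks} for some symmetric $A$ if and only if its frame is divergence-free.
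\end{epr}

\begin{epr}[\cite{gr}, p.~182; see also \cite{cem}]\label{gromov}
Every frame on $M$ is homotopic to a smooth divergence-free frame.
\end{epr}

We denote transposition by a star, the identity of $\T M$ by $I$, and the endomorphism $x\mapsto\la w,x\ra v$ by $v\otimes w$. For triples $X$ and $W$ we put
$$G(X):=XX^*=\sum_aX_a\otimes X_a,\qquad X\odot W:=XW^*+WX^*.$$
Thus $X$ is orthonormal if $G(X)=I$, and conformal of length $\rho$ if $G(X)=\rho^2I$. Let $[v]$ be the skew-symmetric endomorphism $x\mapsto v\times x$, and let
$$Q(v,w):=\la v,w\ra I-\tfrac12(v\otimes w+w\otimes v),\qquad Q(v):=Q(v,v)=[v][v]^*.$$
Notice that
\begin{equation}\label{null}
\la Q(v,w)w,w\ra=0\qquad\forall v,w.
\end{equation}
We trivialize all tensor bundles by a fixed smooth orthonormal frame $(e_1,e_2,e_3)$ and write $\|\cdot\|_k$ for the $C^k$ norms. The symbol $\lesssim$ stands for an inequality up to a constant factor, which may depend on $k$, and $O(\cdot)$ refers to the $C^0$ norm.

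To leading order, rotating a frame by a small and rapidly varying vector field $v$ adds a multiple of $\nabla v$ to the tensor $A$. The symmetry of $A$, which is the Lagrangian condition of \cite{ms}, is therefore preserved to leading order when $v$ is the gradient of a generating function $u$. Such a rotation is the principal part of the divergence-free triple $\curl(uX)$ with components
$$\curl(uX_a)=\nabla u\times X_a+u\curl X_a.$$
Its effect on $G$ is the following.

\begin{elem}\label{expand}
Let $0<\delta\le1$, and let $X,W$ be smooth triples and $u$ a smooth function with
$$\|G(X)-I\|_0+\|\nabla u\|_0^2+\|u\curl X\|_0+\|W\|_0\lesssim\delta.$$
Put $T(X):=X\odot\curl X$. Then $X':=X+\curl(uX)+W$ satisfies $X'=X+[\nabla u]X+O(\delta)$ and
$$G(X')=G(X)+Q(\nabla u)+uT(X)+X\odot W+O(\delta^{3/2}).$$
The constants depend only on the one in the hypothesis.
\end{elem}

\begin{proof}
Let $v:=\nabla u$, $G:=G(X)$ and $R:=u\curl X+W=O(\delta)$. Then $X'=X+[v]X+R$, whence
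$$G(X')=G+([v]G-G[v])+[v]G[v]^*+X\odot R+O(\delta^{3/2}).$$
Since $G=I+O(\delta)$, the commutator is $O(\delta^{3/2})$ and the next term equals $Q(v)+O(\delta^2)$.
\end{proof}

\section{Oscillating perturbations}

In this section we choose the phases of our generating functions, explain how to remove oscillating errors, and construct almost orthonormal frames.

By a theorem of Lickorish \cite{li}, $M$ carries a smooth foliation by surfaces. We fix one and denote by $P$ the orthogonal projection onto its tangent planes. If $n$ is a local unit normal to the leaves, then $P=Q(n)$.

\begin{elem}\label{phases}
There exist $r>0$ and two finite families of pairs of smooth functions $(\chi_j,\psi_j)$ and $(\zeta_l,\varphi_l)$, where $\chi_j,\zeta_l\ge0$ are defined on $M$ and $\psi_j,\varphi_l$ near their respective supports, with the following properties.
\begin{enumerate}
\item Every symmetric endomorphism $S$ of a tangent space with $|S-I|\le4r$ can be written
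\begin{equation}\label{dec}
S=\tfrac12\sum_ja_j(S)^2Q(\nabla\psi_j),\qquad a_j(S)=\chi_jc_j(S),
\end{equation}
where $c_j$ is a positive smooth function of $S$ and of its base point, defined over a neighbourhood of $\supp\chi_j$.
\item $P\nabla\psi_j\ne0$ on $\supp\chi_j$, and $P\nabla(\psi_j\pm\psi_m)\ne0$ on $\supp\chi_j\cap\supp\chi_m$ for $j\ne m$.
\item The gradients $\nabla\varphi_l$ are normal to the leaves and $P=\frac12\sum_l\zeta_l^2Q(\nabla\varphi_l)$.
\item $\nabla\varphi_l\ne0$ on $\supp\zeta_l$, and $\nabla(\varphi_l\pm\varphi_m)\ne0$ on $\supp\zeta_l\cap\supp\zeta_m$ for $l\ne m$.
\end{enumerate}
\end{elem}

\begin{proof}
Let $(v_1,v_2,v_3)$ be an orthonormal basis at some point. The six endomorphisms $Q(v_a\pm v_b)$, $a<b$, form a basis of the symmetric endomorphisms, and their sum is $8I$. After a rotation, none of the vectors $v_a\pm v_b$ is normal to the leaf. Take six functions having these vectors as gradients at the given point. In a neighbourhood, every $S$ close to $I$ has positive coordinates in the basis given by their $Q(\nabla\psi)$. We cover $M$ by finitely many such neighbourhoods and choose subordinate cut-off functions whose squares add up to $1$. Using each of them six times we obtain (1) and the first part of (2).

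Similarly, we cover $M$ by finitely many foliated charts with transverse coordinates $\varphi_l$ and choose subordinate $\zeta_l$ with $\sum\zeta_l^2|\nabla\varphi_l|^2=2$. The conditions on sums and differences hold once the $\psi_j$ and the $\varphi_l$ are multiplied by sufficiently rapidly increasing constants, and the $c_j$ and $\zeta_l$ are divided by the same constants.
\end{proof}

In the next lemma tensors are complex-valued and all products are extended bilinearly. We will take real parts when applying it.

\begin{elem}\label{osc}
Let $\psi$ be a fixed smooth real function without critical points, defined near a compact set $\Sigma$. Let $1\le\nu\le\lambda$, let $X$ be a real frame with $\frac12I\le G(X)\le2I$, and let $E$ be a symmetric tensor supported in $\Sigma$. Assume that $\|X\|_k\lesssim\nu^k$ and $\|E\|_k\lesssim\delta\nu^k$ for all $k$.
\begin{enumerate}
\item If $\la E\nabla\psi,\nabla\psi\ra=0$, there is a divergence-free triple $W$ with $\|W\|_k\lesssim\delta\lambda^k$ and
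$$X\odot W=(E+E')e^{i\lambda\psi},$$
where $E'$ is supported in $\Sigma$ and $\|E'\|_k\lesssim\delta\lambda^{-1}\nu^{k+1}$.
\item If $P\nabla\psi\ne0$ on $\Sigma$ and $J\ge1$ is a fixed integer, there are a divergence-free triple $W$ and a function $b$ with $\|W\|_k\lesssim\delta\lambda^k$, $\|b\|_k\lesssim\lambda^k$ and
$$X\odot W=Ee^{i\lambda\psi}+\delta bP+O\big(\delta(\nu/\lambda)^J\big).$$
\end{enumerate}
The constants do not depend on $\delta$, $\nu$ or $\lambda$.
\end{elem}

\begin{proof}
(1) Let $w:=\nabla\psi/|\nabla\psi|$ and
$$F:=\tfrac12\big(E+(Ew)\otimes w-w\otimes(Ew)\big).$$
Then $F+F^*=E$, and $F^*w=0$ by the assumption on $E$. The triple $V:=F(X^*)^{-1}$ thus satisfies $X\odot V=E$ and $\la V_a,w\ra=0$. Put $U_a:=i|\nabla\psi|^{-2}\,\nabla\psi\times V_a$. Since $-w\times(w\times V_a)=V_a$, we get
\begin{equation}\label{W}
W:=\lambda^{-1}\curl(Ue^{i\lambda\psi})=(V+\lambda^{-1}\curl U)e^{i\lambda\psi}.
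\end{equation}
Hence $E'=\lambda^{-1}X\odot\curl U$, and the estimates follow from the Leibniz rule.

(2) With $b_0:=-\delta^{-1}\la E\nabla\psi,\nabla\psi\ra/|P\nabla\psi|^2$, the tensor $E+\delta b_0P$ satisfies the hypothesis of (1). We obtain $W_0$ such that
$$X\odot W_0=(E+\delta b_0P+E')e^{i\lambda\psi}.$$
We repeat this with $-E'$ in place of $E$, and continue until we have $J$ pairs $(W_m,b_m)$. Each step gains a factor $\nu/\lambda$ in all the estimates, so $W:=\sum W_m$ and $b:=\sum b_me^{i\lambda\psi}$ have the required properties.
\end{proof}

\begin{epr}\label{approx}
Let $\Gamma$ be a smooth positive definite symmetric endomorphism field and let $\varepsilon>0$. Every homotopy class contains a smooth divergence-free frame $X$ with $\|G(X)-\Gamma\|_0\le\varepsilon$.
\end{epr}

\begin{proof}
We first show that there is a constant $C_1$ with the following property, for all small $\delta$. If $X$ is smooth and divergence-free and
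\begin{equation}\label{short}
I-G(X)=\delta S,\qquad\|S-I\|_0\le r,
\end{equation}
then $X$ is homotopic to a smooth divergence-free frame $X'$ with $\|G(X')-I\|_0\le C_1\delta^{3/2}$.

We treat the terms of \eqref{dec} one after the other. For $u:=\delta^{1/2}\lambda^{-1}a_j(S)\sin\lambda\psi_j$ and $\lambda\to\infty$ we have
$$Q(\nabla u)=\tfrac12\delta a_j(S)^2Q(\nabla\psi_j)(1+\cos2\lambda\psi_j)+o(1),\qquad u\curl X=o(1).$$
By \eqref{null}, the oscillating part is cancelled up to $o(1)$ by $X\odot W$, where $W$ is the real part of a triple of the form \eqref{W}. That formula gives $\|W\|_0\le C\delta+o(1)$, with $C$ independent of $X$. For large $\lambda$, Lemma \ref{expand} thus changes $X$ by $O(\delta^{1/2})$ and $G(X)$ by $\frac12\delta a_j(S)^2Q(\nabla\psi_j)+O(\delta^{3/2})$. After all indices $j$ we obtain $X'$, which is homotopic to $X$ because it is close to $X$.

We now let the metric vary. A divergence-free frame is the same as a pointwise basis of closed $2$-forms $\omega_a=X_a\lrcorner\vol$, and $G(X)$ represents the section $\sum\omega_a\otimes\omega_a$ of $\mathrm{Sym}^2(\Lambda^2M)$, which does not involve the metric. The cofactor map is a diffeomorphism of the space of positive definite $3\times3$ matrices, so every positive definite section of $\mathrm{Sym}^2(\Lambda^2M)$ is represented by $I$ for exactly one metric. Let $h_0$ be the metric obtained in this way from a frame given by Proposition \ref{gromov}, let $h_1$ be the one obtained from $\Gamma$, and put $h_t:=(1-t)h_0+th_1$.

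Functions $\chi_j,\psi_j$ which provide a decomposition \eqref{dec} for one metric do so for all nearby metrics. By compactness, the first part of the proof applies to all $h_t$ with common constants $r$ and $C_1$. Fix a small $\delta$ with $C_1\delta^{1/2}\le r/2$, and call $t$ good if the homotopy class contains closed forms $\omega_a$ with $\|G-I\|_0\le C_1\delta^{3/2}$ with respect to $h_t$. Then $0$ is good. If $t$ is good, the forms $(1-\delta)^{1/2}\omega_a$ satisfy \eqref{short} with respect to $h_{t'}$ for $|t'-t|\le\tau$, where $\tau>0$ depends on $\delta$ but not on $t$. These $t'$ are therefore good, and so is $1$. As $\delta$ is arbitrarily small, the proposition follows.
\end{proof}

\section{H\"older continuous frames}

We now make the construction quantitative. From here on the metric is $g$, and we fix an integer $J\ge3$. Given constants $\Lambda,L\ge1$ we put
$$B:=I+\Lambda P,\qquad K:=L^{J-1}.$$
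A smooth divergence-free triple $X$ is called {\it $(\delta,\mu)$-admissible} if
$$\|I-G(X)-\delta B\|_0\le r\delta,\qquad\|X\|_1\le\delta^{1/2}\mu,\qquad\mu\ge\delta^{-3/2}.$$

\begin{epr}\label{stage}
There exist $\Lambda$, $C_0$ and $L_0$, and for each $L\ge L_0$ a number $\delta_0>0$, with the following property. If $X$ is $(\delta,\mu)$-admissible and $\delta\le\delta_0$, then there is a $(\delta/K,K^{3/2}L^3\mu)$-admissible triple $X'$ with $\|X'-X\|_0\le C_0\delta^{1/2}$.
\end{epr}

\begin{proof}
We choose $\Lambda$, $L$ and $\delta_0$ in this order. No implicit constant depends on $L$, $\delta$, $\mu$ or $X$. Those in Steps 1 and 2 do not depend on $\Lambda$ either, as long as $L$ is large and $\delta_0$ is small in terms of $\Lambda$. We will use the two frequencies
$$\lambda:=L\mu,\qquad\lambda_*:=L^J\lambda.$$

{\it Step 1: Regularization.} For $s\in\RM^3$ let $\Phi_s$ be the time one flow of $\sum s_ae_a$. Let $\varrho\ge0$ be a smooth function of integral $1$ supported in the unit ball of $\RM^3$, and let $\ell:=\kappa/\mu$ for a small constant $\kappa\le1$. Notice that $\ell\le\delta^{3/2}$. For matrix-valued functions we put $f_\ell:=\int(f\circ\Phi_{\ell s})\varrho(s)ds$. Since $s\mapsto\Phi_s(x)$ is a chart near $x$, this averaging operator has a kernel supported within distance $O(\ell)$ from the diagonal, whose derivatives of order $k$ are $O(\ell^{-3-k})$. Hence $\|f_\ell\|_k\lesssim\ell^{-k}\|f\|_0$ and
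$$\|X_\ell-X\|_0\lesssim\ell\|X\|_1,\qquad\|X_\ell\|_{k+1}\lesssim\ell^{-k}\|X\|_1,$$
$$\|G(X)_\ell-G(X_\ell)\|_k\lesssim\ell^{2-k}\|X\|_1^2.$$
The last inequality is the commutator estimate of \cite{cds}. To check it at a point $x$, observe that $G(X)_\ell-G(X_\ell)$ does not change when the constant matrix $X(x)$ is subtracted from $X$, and that $X-X(x)=O(\ell\|X\|_1)$ on the support of the kernel.

We define a divergence-free triple $Y$ by
$$Y_a\lrcorner\vol:=\int\Phi_{\ell s}^*(X_a\lrcorner\vol)\varrho(s)ds.$$
In our trivialization, $\Phi_s^*$ is the composition with $\Phi_s$ followed by a smooth matrix $I+O(|s|)$. Therefore $\|Y-X_\ell\|_k\lesssim\ell^{1-k}$. Now
\begin{align*}
I-G(Y)-\delta B={}&(I-G(X)-\delta B)_\ell+\delta(B_\ell-B)\\
&+\big(G(X)_\ell-G(X_\ell)\big)+\big(G(X_\ell)-G(Y)\big).
\end{align*}
The $C^0$ norm of the right-hand side is at most $r\delta+C(\Lambda\ell\delta+\kappa^2\delta+\ell)$. We fix $\kappa$ with $C\kappa^2\le r/2$. For small $\delta_0$ this norm is then at most $2r\delta$, and the $C^k$ norm is $\lesssim\delta\mu^k$. Define $S$ by
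\begin{equation}\label{S}
I-G(Y)-\tfrac{\delta}{K}B=\delta S+\delta\Lambda P.
\end{equation}
If $L$ is so large that $\|B\|_0\le rK$, we obtain for all $k\ge0$
$$\|S-I\|_0\le3r,\quad\|S\|_k\lesssim\mu^k,\quad\|Y-X\|_0\lesssim\delta^{1/2},\quad\|Y\|_{k+1}\lesssim\delta^{1/2}\mu^{k+1}.$$

{\it Step 2: Adding $\delta S$ modulo $P$.} Following \cite{ka}, we put $S_0:=S$ and
$$S_{m+1}:=S-\tfrac12\lambda^{-2}\sum_jQ\big(\nabla(a_j(S_m))\big),\qquad0\le m\le J.$$
The chain rule and an induction on $m$ give, for large $L$,
$$\|S_m-I\|_0\le4r,\qquad\|S_m\|_k\lesssim\mu^k,\qquad\|S_{m+1}-S_m\|_k\lesssim L^{-2m-2}\mu^k.$$
Indeed, $a_j(S_m)-a_j(S_{m-1})$ obeys the same bounds as $S_m-S_{m-1}$, and the two gradients together with the factor $\lambda^{-2}$ contribute $\mu^2/\lambda^2=L^{-2}$. Write $a_j:=a_j(S_J)$. Then $\|a_j\|_k\lesssim\mu^k$, and \eqref{dec} yields
\begin{equation}\label{kallen}
\tfrac12\sum_j\big(a_j^2Q(\nabla\psi_j)+\lambda^{-2}Q(\nabla a_j)\big)=S_J+S-S_{J+1}=S+O(L^{-J}).
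\end{equation}
Our first generating function is
\begin{equation}\label{u}
u:=\delta^{1/2}\lambda^{-1}\sum_ja_j\sin\lambda\psi_j.
\end{equation}
Expanding the products of sines and cosines, we see that $Q(\nabla u)+uT(Y)$ equals $\delta$ times the left-hand side of \eqref{kallen}, plus the real part of a finite sum of terms $Ee^{i\lambda\psi}$. Here $\psi$ is one of $\psi_j$, $2\psi_j$ or $\psi_j\pm\psi_m$ with $j\ne m$, the tensor $E$ is supported in $\supp\chi_j$ or $\supp\chi_j\cap\supp\chi_m$ accordingly, and $\|E\|_k\lesssim\delta\mu^k$. For the terms coming from $uT(Y)$ this follows from $\|T(Y)\|_k\lesssim\delta^{1/2}\mu^{k+1}$.

By Lemma \ref{phases} (2), we may apply Lemma \ref{osc} (2) to each $-E$, with $\nu=\mu$. Summing up, we find a real divergence-free triple $W$ and a real function $b$ with $\|W\|_k\lesssim\delta\lambda^k$, $\|b\|_k\lesssim\lambda^k$ and
\begin{equation}\label{first}
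Q(\nabla u)+uT(Y)+Y\odot W=\delta S+\delta bP+O(\delta L^{-J}).
\end{equation}
The bound on $\|b\|_0$ is independent of $\Lambda$, so we can now fix $\Lambda$ in such a way that $\Lambda-b\ge1$ always holds.

{\it Step 3: Adding the remaining multiple of $P$.} The function $a_*:=(\Lambda-b)^{1/2}$ satisfies $\|a_*\|_k\lesssim\lambda^k$. Let
\begin{equation}\label{ustar}
u_*:=\delta^{1/2}\lambda_*^{-1}a_*\sum_l\zeta_l\sin\lambda_*\varphi_l.
\end{equation}
Then $u_*T(Y)=O(\delta L^{-J})$ and
$$\nabla u_*=\delta^{1/2}a_*\sum_l\zeta_l\cos(\lambda_*\varphi_l)\nabla\varphi_l+O(\delta^{1/2}L^{-J}).$$
By Lemma \ref{phases} (3), the tensor $2Q(\nabla u,\nabla u_*)+Q(\nabla u_*)$ equals $\delta a_*^2P+O(\delta L^{-J})$ plus the real part of a finite sum of terms $Ee^{i\lambda_*\varphi}$. Here $\varphi$ is one of $\varphi_l$, $2\varphi_l$ or $\varphi_l\pm\varphi_m$ with $l\ne m$, it has no critical point on the support of $E$ by Lemma \ref{phases} (4), and $\|E\|_k\lesssim\delta\lambda^k$.

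Each $E$ has the form $Q(v,n)$ and each $\nabla\varphi$ is proportional to $n$. Thus $\la E\nabla\varphi,\nabla\varphi\ra=0$ by \eqref{null}, also for the terms which involve two different charts. This is the purpose of the foliation. Lemma \ref{osc} (1), with $(\lambda,\lambda_*)$ in place of $(\nu,\lambda)$, provides a divergence-free triple $W_*$ with $\|W_*\|_k\lesssim\delta\lambda_*^k$ and
\begin{equation}\label{second}
2Q(\nabla u,\nabla u_*)+Q(\nabla u_*)+u_*T(Y)+Y\odot W_*=\delta(\Lambda-b)P+O(\delta L^{-J}).
\end{equation}

We finally set
$$X':=Y+\curl\big((u+u_*)Y\big)+W+W_*.$$
This triple is smooth and divergence-free. Lemma \ref{expand} gives
\begin{equation}\label{incr}
X'=Y+[\nabla(u+u_*)]Y+O(\delta),
\end{equation}
so $\|X'-X\|_0\lesssim\delta^{1/2}$. Together with \eqref{S}, \eqref{first} and \eqref{second}, it also gives
$$I-G(X')-\tfrac\delta KB=O(\delta L^{-J}+\delta^{3/2}).$$
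The right-hand side has norm at most $r\delta/K=r\delta L^{1-J}$ if $L$ is large and $\delta_0$ is small in terms of $L$. Moreover, for large $L$,
$$\|X'\|_1\le C\delta^{1/2}\lambda_*\le\delta^{1/2}L^{J+2}\mu=(\delta/K)^{1/2}K^{3/2}L^3\mu.$$
Since $K^{3/2}L^3\mu\ge(\delta/K)^{-3/2}$, the triple $X'$ is admissible as claimed.
\end{proof}

\begin{ath}\label{holder}
Let $(M,g)$ be a closed oriented Riemannian $3$-manifold and let $0<\alpha<\frac13$. Every frame on $M$ is homotopic to a divergence-free orthonormal frame of class $C^\alpha$.
\end{ath}

\begin{proof}
Choose $J\ge3$ with $\alpha<\frac{J-1}{3J+3}$, and then $\Lambda$, $L\ge\max(L_0,2)$ and a small $\delta_0$ as in Proposition \ref{stage}. By Proposition \ref{approx}, applied to $\Gamma=I-\delta_0B$, the given homotopy class contains a frame $X^0$ which is $(\delta_0,\mu_0)$-admissible for some large $\mu_0$. Proposition \ref{stage} yields a sequence of $(\delta_q,\mu_q)$-admissible triples $X^q$, where
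$$\delta_q=K^{-q}\delta_0,\qquad\mu_q=(K^{3/2}L^3)^q\mu_0.$$
Interpolating between the $C^0$ and $C^1$ estimates we get
$$\|X^{q+1}-X^q\|_{C^\alpha}\lesssim\delta_q^{1/2}\mu_{q+1}^\alpha.$$
The right-hand side is a geometric sequence of ratio $L^{(\alpha(3J+3)-(J-1))/2}<1$. Thus $X^q$ converges in $C^\alpha$ to a divergence-free triple $X$ with $G(X)=I$, and
\begin{equation}\label{tail}
\|X-X^q\|_0\le2C_0\delta_q^{1/2}.
\end{equation}
In particular $X$ is homotopic to $X^0$ when $\delta_0$ is small.
\end{proof}

\section{Smooth conformal frames}

In this section we approximate the frames of Theorem \ref{holder} by smooth ones which are still divergence-free and conformal. For a triple $X$ and a map $f=(f_1,f_2,f_3)\in C^1(M,\RM^3)$ we put
$$N_X(f):=\sum_a\nabla f_a\otimes X_a.$$
Let $\pi$ be the orthogonal projection of $\mathrm{End}(\T M)$ onto the bundle of conformal Lie algebras $\RM I\oplus\mathfrak{so}(\T M)$. We call $X$ {\it non-degenerate} if $\pi N_X(f)=0$ only for constant $f$.

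\begin{elem}\label{nondeg}
If $L$ is chosen large enough in the proof of Theorem \ref{holder}, the limit frame $X$ is non-degenerate.
\end{elem}

\begin{proof}
Assume that the continuous tensor $N:=N_X(f)$ is symmetric, trace-free and not identically zero, and normalize it by $\|N\|_0=1$. Since $X$ is orthonormal, we have $\nabla f_a=NX_a$ and, for all vectors $v,w$,
\begin{equation}\label{traces}
\sum_a\la NX_a,[v]X_a\ra=0,\qquad\sum_a\la NX_a,[v][w]X_a\ra=\la Nv,w\ra.
\end{equation}
The second identity uses $[v][w]=w\otimes v-\la v,w\ra I$.

Let $Y$, $u$, $u_*$, $a_j$, $\delta$, $\mu$ and $\lambda$ be the objects used in passing from $X^q$ to $X^{q+1}$. For every smooth function $\eta$ the integral of $\sum_a\la\nabla f_a,\curl(\eta Y_a)\ra$ vanishes. By the first identity in \eqref{traces}, this reads
\begin{equation}\label{test}
\int_M\sum_a\la NX_a,[\nabla\eta](X_a-Y_a)\ra=\int_M\eta\sum_a\la NX_a,\curl Y_a\ra.
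\end{equation}
Fix an index $j$ and a smooth function $\beta\ge0$ of integral $1$ supported in $\{\chi_j>0\}$, and take $\eta:=\lambda^{-1}\beta\sin\lambda\psi_j$. In what follows $o(1)$ refers to $q\to\infty$, and the constants in $O(\cdot)$ are independent of $L$, $q$ and $\beta$.

The right-hand side of \eqref{test} is $O(\delta^{1/2}\mu/\lambda)=O(\delta^{1/2}/L)$. Since $K\ge L^2$ and $Y=X+O(\delta^{1/2})$, Equations \eqref{incr} and \eqref{tail} give for large $q$
$$X-Y=[\nabla(u+u_*)]X+O(\delta^{1/2}/L).$$
We divide \eqref{test} by $\delta^{1/2}$ and use the second identity in \eqref{traces} to get
$$\int_M\beta\cos(\lambda\psi_j)\,\big\la N\nabla\psi_j,\delta^{-1/2}\nabla(u+u_*)\big\ra=O(1/L)+o(1).$$
The same relation holds if $N$ is replaced by a fixed smooth tensor at distance at most $1/L$ from $N$. We may then integrate by parts, and the derivatives falling on this tensor or on $\beta$ only contribute $o(1)$. By \eqref{ustar}, the term containing $u_*$ is $O(\lambda/\lambda_*)+o(1)$. By \eqref{u},
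$$\delta^{-1/2}\nabla u=\sum_ma_m\cos(\lambda\psi_m)\nabla\psi_m+O(1/L).$$
The phases $2\psi_j$ and $\psi_j\pm\psi_m$, $m\ne j$, have no critical points on the relevant supports, and $\|a_m\|_1\lesssim\mu$. One integration by parts thus shows that the corresponding terms are $O(\mu/\lambda)+o(1)$. We are left with
$$\int_M\beta a_j\la N\nabla\psi_j,\nabla\psi_j\ra=O(1/L)+o(1).$$

The function $a_j$ depends on $q$, but $a_j\ge c\chi_j$ for a constant $c>0$ given by Lemma \ref{phases}. Letting $\beta$ concentrate near a point where $\chi_j\la N\nabla\psi_j,\nabla\psi_j\ra$ does not vanish, we conclude that
$$\chi_j\la N\nabla\psi_j,\nabla\psi_j\ra=O(1/L)$$
everywhere and for all $j$. At a point where $|N|=1$ we now apply \eqref{dec} to $S=I+rN$ and take the scalar product with $N$:
$$r=-\tfrac12\sum_ja_j(S)^2\la N\nabla\psi_j,\nabla\psi_j\ra=O(1/L).$$
This is impossible for large $L$. Hence $N=0$, and $f$ is constant.
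\end{proof}

We can now answer Lin's question.

\begin{ath}\label{main}
Let $(M,g)$ be a closed oriented Riemannian $3$-manifold, let $0<\alpha<\frac13$ and let $\varepsilon>0$. Every frame on $M$ is homotopic to a smooth divergence-free conformal frame whose length $\rho$ satisfies $\|\rho-1\|_{C^\alpha}<\varepsilon$. If $g$ is real analytic, the frame can be chosen real analytic.
\end{ath}

\begin{proof}
By Theorem \ref{holder} and Lemma \ref{nondeg}, the given homotopy class contains a non-degenerate divergence-free orthonormal frame $X$ of class $C^{\alpha'}$, where $\alpha<\alpha'<\frac13$. Let $\mathcal E$ be the space of $f\in C^{1,\alpha}(M,\RM^3)$ with vanishing integral. For a triple $F$ of class $C^\alpha$ and $f\in\mathcal E$ we put
$$Z(F,f):=\exp\big(\pi N_F(f)\big)F,\qquad\Theta(F,f):=\Delta^{-1}\dv Z(F,f),$$
where $\Delta^{-1}\dv$ is applied to each of the three vector fields. By the Schauder estimates this operator is bounded from $C^\alpha$ to $\mathcal E$. As $C^\alpha$ is a Banach algebra, $\Theta$ is a smooth map with values in $\mathcal E$. We have $\Theta(X,0)=0$, and $Z(F,f)$ is conformal whenever $F$ is orthonormal.

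The derivative of $\Theta$ with respect to $f$ at $(X,0)$ is $\Delta^{-1}\mathcal L$, where
$$\mathcal Lf:=\dv\big((\pi N_X(f))X\big),\qquad-\int_M\la\mathcal Lf,f'\ra=\int_M\la\pi N_X(f),\pi N_X(f')\ra.$$
For all vectors $v,w$ we have
$$|\pi(v\otimes w)|^2=\tfrac13\la v,w\ra^2+\tfrac12|v\times w|^2\ge\tfrac13|v|^2|w|^2.$$
Thus $\mathcal L$ is a symmetric system in divergence form, with $C^\alpha$ coefficients, which satisfies the Legendre--Hadamard condition. Such a system satisfies G\aa rding's inequality, hence the Fredholm alternative in $H^1$, and its weak solutions are of class $C^{1,\alpha}$ when the right-hand side is the divergence of a $C^\alpha$ triple (\cite{gm}, Chapters 3 and 5). By non-degeneracy, the kernel of $\mathcal L$ consists of the constants. Since $\Delta f'$ is orthogonal to the constants for every $f'\in\mathcal E$, the operator $\Delta^{-1}\mathcal L$ is an automorphism of $\mathcal E$.

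The implicit function theorem now gives, for every $F$ close to $X$ in $C^\alpha$, some $f\in\mathcal E$ such that $Z(F,f)$ is divergence-free, and $Z(F,f)\to X$ in $C^\alpha$ as $F\to X$. Since $\alpha'>\alpha$, regularization followed by the Gram--Schmidt process provides smooth orthonormal frames $F$ arbitrarily close to $X$ in $C^\alpha$. For these $F$ the frame $Z(F,f)$ is conformal and homotopic to $X$, and its length is as close to $1$ as we wish.

It remains to check its regularity. The equation $\dv Z(F,f)=0$ is a quasilinear system in divergence form for $f$, in which $Z$ depends smoothly on the point and on $\nabla f$. It satisfies the Legendre--Hadamard condition for small $\nabla f$, because $F$ is close to $X$. Difference quotients and the Schauder estimates show that the $C^{1,\alpha}$ solution $f$ is of class $C^{2,\alpha}$, and then smooth. If $g$ is real analytic, we can take $F$ real analytic, since analytic vector fields are dense among smooth ones. Then $f$ is analytic, being a smooth solution of an analytic elliptic system (\cite{mo}, Chapter 6).
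\end{proof}

In terms of spinors, the theorem takes the following form.

\begin{ecor}
Fix a spin structure on $M$, a homotopy class of nowhere vanishing spinors, and $0<\alpha<\frac13$. In every conformal class, the smooth metrics which carry a generalized Killing spinor in the given homotopy class are dense for the $C^\alpha$ topology.
\end{ecor}

\begin{proof}
Let $g$ be any metric in the conformal class. We apply Theorem \ref{main} to the frame of a unit spinor in the given homotopy class, and obtain a frame $Z$ of length $\rho$. The metric $\rho g$ has volume form $\rho^{3/2}\vol$, so the frame $\rho^{-3/2}Z$ is divergence-free and orthonormal for $\rho g$. By Proposition \ref{dict}, the two unit spinors $\pm\Psi$ of this frame are generalized Killing spinors. Lifting the homotopy of frames shows that one of them lies in the given class.
\end{proof}

\begin{ecor}
Every closed oriented real analytic Riemannian $3$-manifold embeds conformally as a hypersurface in a (not necessarily complete) hyperk\"ahler $4$-manifold, with conformal factor arbitrarily close to $1$.
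\end{ecor}

\begin{proof}
In the previous proof $\rho$, $\Psi$ and the tensor $A$ can be taken real analytic. By \cite{amm}, Theorem 1.1, the metric $\rho g$ then extends to a neighbourhood of $M$ in $\RM\times M$ in such a way that $\Psi$ extends to a parallel spinor. A $4$-manifold with a non-zero parallel spinor is hyperk\"ahler.
\end{proof}

\end{document}
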